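# A short proof of the congruence property in orbifold theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Ren proved that $SL_2(\mathbb Z)$ acts with congruence kernel on the twisted trace functions of a regular, self-dual vertex operator algebra of CFT type. Their proof reduces to the untwisted congruence theorem, which rests on the congruence theorem for modular tensor categories. We give a direct proof that assumes no congruence theorem. The Verlinde formula shows that $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ commutes with its Galois conjugates on trace functions. A short computation with $q$-series turns this commutation into the congruence property, with the exact level.

## 1. Introduction

Call a vertex operator algebra (VOA) *strongly rational* if it is regular, self-dual and of CFT type. Such a VOA is simple and rational, and it is $C_2$-cofinite by [Li]. Put $\Gamma=SL_2(\mathbb Z)$ and $q^r=e^{2\pi i r\tau}$, and let

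$$
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
P=ST^{-1}S^{-1}=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ write $(f|_k\gamma)(\tau)=(c\tau+d)^{-k}f(\gamma\tau)$.

Let $V$ be strongly rational with central charge $c_V$, and let $G$ be a finite group of automorphisms of $V$. Suppose that $g,h\in G$ commute, that $M$ is an irreducible $g$-twisted $V$-module, and that $\varphi\in GL(M)$ satisfies $\varphi Y_M(v,z)\varphi^{-1}=Y_M(hv,z)$ for all $v\in V$. The associated *twisted trace function* is

$$
Z_M(v,(g,h),\tau)=\operatorname{tr}_M\, o(v)\,\varphi\, q^{L(0)-c_V/24},
$$

where $o(v)=v_{\operatorname{wt}v-1}$ for homogeneous $v$, extended linearly. Let $V=\bigoplus_k V_{[k]}$ be Zhu's grading, by the eigenvalues of

$$
L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n).
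$$

The twisted trace functions span a space $\mathcal W(V,G)$ of functions on $V\times\mathbb H$. The group $\Gamma$ acts on this space by applying $|_k\gamma$ to $Z(v,\cdot)$ for $v\in V_{[k]}$; see (A) in Section 2. Call this representation $\rho$.

Let $N$ be the least positive integer such that all these trace functions are Laurent series in $q^{1/N}$. Equivalently, $N$ is the order of $\rho(T)$.

**Theorem.** *For every strongly rational $V$ and every finite group $G$ of automorphisms of $V$, the kernel of $\rho$ contains $\Gamma(N)$. In particular, it is a congruence subgroup.*

### Previous proofs

The congruence property of $\rho$ is the main theorem of Dong and Ren [DR]. They reduce it to the case $G=1$, which is due to Dong, Lin and Ng [DLN]. The proof of that case has four steps.

1. The $V$-modules form a modular tensor category (Huang [H2]).
2. The projective representation of $\Gamma$ attached to a modular tensor category has congruence kernel. This is the theorem of Ng and Schauenburg [NS], proved with generalized Frobenius–Schur indicators following Sommerhäuser and Zhu [SZ].
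3. Every linear lift of that projective representation has congruence kernel. This uses Beyl's results on the Schur multiplier of $SL_2(\mathbb Z/n)$ [Be].
4. The representation on trace functions is such a lift.

Riesen [R], using work of McRae [Mc], has recently shown that $V^G$ is strongly rational for every finite $G$. One can therefore apply [DLN] to $V^G$ itself, but the four steps remain.

Calegari, Dimitrov and Tang [CDT] gave a different route, through integrality of Fourier coefficients. It rests on their proof of the unbounded denominators conjecture.

Earlier, Bantay [Ba] derived the untwisted congruence property in conformal field theory, assuming an orbifold covariance principle. He computed the Galois action on the explicit $S$-matrices of cyclic permutation orbifolds. Xu [X] proved the corresponding result for conformal nets.

### What is new

The contribution of this paper is the proof. (The level $N$ could also be obtained from [DR] and Wohlfahrt's theorem [W].) The new ingredient is Proposition 1, an elementary criterion for a space of $q$-series to be fixed by $\Gamma(N)$. With two short lemmas, it replaces all of steps 1–4, and it treats the twisted and untwisted cases together.

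The mechanism is as follows. The matrix of $P$ lies in the fusion algebra, which is commutative and defined over $\mathbb Q$. So $P$ commutes with its Galois conjugates. We apply this to $f(a\tau)$, which is a combination of ordinary trace functions whenever $f$ is a twisted trace function. The result is that $\rho(\gamma)^a=1$ whenever $\gamma\in\Gamma(N)$ has upper left entry $a>0$. Two coprime choices of $a$ then give $\rho(\gamma)=1$.

The idea of combining Galois conjugation with cyclic permutation orbifolds is Bantay's. Here we need neither the twisted sectors of these orbifolds nor their $S$-matrices. The Galois-theoretic use of the Verlinde formula goes back to [BG, CG], and the action of $\operatorname{Aut}(\mathbb C)$ on characters to [AM]. As in [DR], we pass to the abelian group $\langle g,h\rangle$.

## 2. Quoted results

We use three results. None of them concerns the kernel or the finiteness of a modular representation.

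**(A) Modular invariance** ([Z], [DLM2]; the $g$-rationality assumed in [DLM2] holds by [ADJR] and (C) below). *Let $V$ be strongly rational and $G$ finite. There are finitely many irreducible $g$-twisted modules for each $g\in G$. Their weights and $c_V$ are rational. The twisted trace functions converge on $\mathbb H$, and $\mathcal W(V,G)$ is stable under $\Gamma$.*

*For a strongly rational $U$ with irreducible modules $X_0=U,X_1,\dots,X_r$, the ordinary trace functions $Z_i(u,\tau)=\operatorname{tr}_{X_i}o(u)q^{L(0)-c_U/24}$ are linearly independent on $U\times\mathbb H$.*

Thus there is a matrix representation $\rho_U$ of $\Gamma$, with $\rho_U(T)$ diagonal, such that the column vector $\mathbf Z=(Z_i(u,\cdot))_i$ satisfies $\mathbf Z|_k\gamma=\rho_U(\gamma)\mathbf Z$ for all $u\in U_{[k]}$.

**(B) The Verlinde formula** (Huang [H1]). *Let $n_{ij}^l$ be the dimension of the space of intertwining operators of type $\binom{X_l}{X_i\,X_j}$, and let $\mathcal N_i=(n_{ij}^l)_{j,l}$. Then $\rho_U(S)^{-1}\mathcal N_i\,\rho_U(S)$ is diagonal for every $i$.*

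**(C) Fixed points** (Carnahan and Miyamoto [CM], building on [Mi]). *The fixed-point subalgebra of a strongly rational VOA under a finite abelian group of automorphisms is strongly rational.*

We also use the standard fact that tensor products of strongly rational VOAs are strongly rational; see [DLM1] for regularity.

All three results already underlie the construction of $\rho$ in [DR]: (A) is that construction, it relies on (C), and the proof of (C) uses (B).

## 3. A congruence criterion

Fix an integer $k$ and write $|$ for $|_k$. The group $\operatorname{Aut}(\mathbb C)$ of all field automorphisms acts on $\bigcup_n\mathbb C((q^{1/n}))$ through the coefficients.

Call a subspace *stable* if its elements converge on $\mathbb H$ and it is preserved by both $\Gamma$ and $\operatorname{Aut}(\mathbb C)$. On a stable space define the invertible $\mathbb C$-linear operators

$$
Af=f|P,\qquad A_\sigma=\sigma^{-1}A\sigma\quad(\sigma\in\operatorname{Aut}(\mathbb C)).
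$$

**Proposition 1.** *Let $N\ge1$, and let $E$ and $F$ be stable spaces such that*

1. *$E\subset\mathbb C((q^{1/N}))$;*
2. *$f(a\tau)\in F$ for all $f\in E$ and all integers $a\ge1$;*
3. *$AA_\sigma=A_\sigma A$ on $F$ for all $\sigma\in\operatorname{Aut}(\mathbb C)$.*

*Then $\Gamma(N)$ acts trivially on $E$.*

*Proof.* Let $K$ be the kernel of the action of $\Gamma$ on $E$. It is a normal subgroup containing $T^N$, so it also contains $P^N$.

**Claim.** *If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(N)$ and $a>0$, then $\gamma^a\in K$.*

Define $D:E\to F$ by $(Df)(\tau)=f(a\tau)$. This map is injective, commutes with $\operatorname{Aut}(\mathbb C)$, and satisfies $A^aD=DA$. Since $A^N=1$ on $E$, it follows that

$$
A^{aN}D=D\qquad\text{and}\qquad A_\sigma^{aN}D=D\quad\text{for all }\sigma. \tag{1}
$$

For $\tau'=(\tau-b)/a$ we have $a\tau'+b=\tau$ and $c\tau'+d=(c\tau+1)/a$. Hence, for $f\in E$,

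$$
(A^cDf)(\tau)=(c\tau+1)^{-k}f\Big(\frac{a\tau}{c\tau+1}\Big)=a^{-k}\,(f|\gamma)\Big(\frac{\tau-b}{a}\Big). \tag{2}
$$

The matrix

$$
PT^{1-a}P^{-1}=\begin{pmatrix}a&1-a\\a-1&2-a\end{pmatrix}
$$

has the same upper left entry as $\gamma$, and it lies in $K$ because $N\mid a-1$. For this matrix, (2) reads

$$
(A^{a-1}Df)(\tau)=a^{-k}f\Big(\frac{\tau+a-1}{a}\Big). \tag{3}
$$

The substitutions on the right of (2) and (3) send $q^{1/N}$ to $\xi q^{1/(aN)}$ and $\xi_0q^{1/(aN)}$ respectively, where

$$
\xi=e^{-2\pi i b/(aN)},\qquad \xi_0=e^{2\pi i(a-1)/(aN)}.
$$

Both are primitive $a$-th roots of unity, since $b/N$ and $(a-1)/N$ are integers prime to $a$. So there is $\sigma\in\operatorname{Aut}(\mathbb C)$ with $\sigma(\xi)=\xi_0$. Write $f=\sum f_nq^{n/N}$ and apply (3) to $\sigma f\in E$. This gives

$$
A_\sigma^{a-1}Df=\sigma^{-1}\Big(a^{-k}\sum_n\sigma(f_n)\,\xi_0^n\,q^{n/(aN)}\Big)=a^{-k}f\Big(\frac{\tau-b}{a}\Big). \tag{4}
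$$

Apply (4) to $f|\gamma$ and compare with (2). We get $A^cDf=A_\sigma^{a-1}D(f|\gamma)$, that is,

$$
D(f|\gamma)=A_\sigma^{1-a}A^c\,Df\qquad\text{for all }f\in E.
$$

Iterating $a$ times and using hypothesis 3, we obtain

$$
D(f|\gamma^a)=(A_\sigma^{1-a}A^c)^a\,Df=A_\sigma^{a(1-a)}A^{ac}\,Df=Df.
$$

The last equality follows from (1), because $a(1-a)$ and $ac$ are multiples of $aN$. Since $D$ is injective, the Claim follows.

Now let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(N)$ be arbitrary. Replacing $\gamma$ by $P^N\gamma$ if necessary, assume $c\ne0$. For $t\in\mathbb Z$, the matrix $T^{Nt}\gamma\in\Gamma(N)$ has upper left entry $a+tNc$ and has the same image as $\gamma$ in $\Gamma/K$. By the Claim, the order of this image divides every positive term of the progression $a+tNc$. Consecutive terms are coprime, because $\gcd(a,Nc)=1$. Hence $\gamma\in K$. ∎

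## 4. Trace functions satisfy the criterion

### Conjugate vertex operator algebras

For $\sigma\in\operatorname{Aut}(\mathbb C)$ and a complex vector space $X$, let $X^\sigma$ be the same additive group with the scalar multiplication $\lambda*x=\sigma^{-1}(\lambda)x$. Linear maps remain linear and dimensions are unchanged. The trace $t$ of an endomorphism of a finite-dimensional space becomes $\sigma(t)$.

Let $V$ be strongly rational. Its central charge and the weights of its modules are rational, so intertwining operators among its irreducible modules involve only rational powers of $z$. Thus the identities defining $V$, its modules, their contragredients and these intertwining operators all have rational coefficients.

It follows that $V^\sigma$, with the same vertex operators, vacuum and conformal vector, is again strongly rational. It has the same central charge, the same automorphisms and the same subspaces $V_{[k]}$. Its irreducible modules are the conjugates of those of $V$, with the same weights and **the same fusion matrices**.

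The twisted Jacobi identity also has rational coefficients, and it involves $g$ only through its eigenspaces. Suppose $g$ has order $n$ and $\sigma^{-1}(\zeta)=\zeta^s$ for all $n$-th roots of unity $\zeta$. Then the $\zeta$-eigenspace of $g$ in $V$ is the $\zeta$-eigenspace of $g^s$ in $V^\sigma$. So $M\mapsto M^\sigma$ is a bijection from irreducible $g$-twisted $V$-modules to irreducible $g^s$-twisted $V^\sigma$-modules. Using the same map $\varphi$ on both sides, we have

$$
\sigma Z_M(v,(g,h),\cdot)=Z_{M^\sigma}(v,(g^s,h),\cdot). \tag{5}
$$

### The space $F$

Let $F\subset\bigcup_n\mathbb C((q^{1/n}))$ be the span of all ordinary trace functions $Z_i(u,\cdot)$, where $U$ ranges over **all** strongly rational VOAs and $u\in U_{[k]}$. By (A) and (5), $F$ is stable.

**Lemma 2.** *On $F$ we have $AA_\sigma=A_\sigma A$ for all $\sigma\in\operatorname{Aut}(\mathbb C)$.*

*Proof.* Fix $U$ and $u\in U_{[k]}$, and put $\mathbf Z=(Z_i(u,\cdot))_i$. Let $\mathcal N$ be the complex span of the fusion matrices $\mathcal N_0,\dots,\mathcal N_r$. These matrices are linearly independent, since $n_{i0}^l=\delta_{il}$. By (B) and a dimension count,

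$$
\mathcal N=\rho_U(S)\,\{\text{diagonal matrices}\}\,\rho_U(S)^{-1}.
$$

So $\mathcal N$ is a commutative algebra, and it contains

$$
J:=\rho_U(P)=\rho_U(S)\rho_U(T)^{-1}\rho_U(S)^{-1}.
$$

Since $U^\sigma$ has the same fusion matrices, the same argument gives $\rho_{U^\sigma}(P)\in\mathcal N$. As $\mathcal N$ is spanned by integer matrices, it also contains the entrywise conjugate $J':=\sigma^{-1}(\rho_{U^\sigma}(P))$.

Now $A\mathbf Z=J\mathbf Z$. By (5), $\sigma\mathbf Z$ is the corresponding vector of trace functions for $U^\sigma$, so $A_\sigma\mathbf Z=J'\mathbf Z$. Therefore

$$
AA_\sigma\mathbf Z=J'J\mathbf Z=JJ'\mathbf Z=A_\sigma A\mathbf Z.
$$

The entries of the vectors $\mathbf Z$ span $F$. ∎

**Lemma 3.** *For every twisted trace function of $(V,G)$, every $v\in V_{[k]}$ and every integer $a\ge1$, the series $Z_M(v,(g,h),a\tau)$ lies in $F$.*

*Proof.* On $M$ we have $o(gv)=o(v)$, because an eigenvector of $g$ with eigenvalue different from $1$ has no integral modes. We also have $o(hv)\varphi=\varphi\,o(v)$. So the trace is unchanged when $v$ is replaced by $gv$ or $hv$. Averaging over the abelian group $H=\langle g,h\rangle$, which preserves $V_{[k]}$, we may assume $v\in V^H$. Note that $M$ is an ordinary $V^H$-module and that $\varphi$ commutes with the action of $V^H$.

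Let $U$ be the subalgebra of $(V^H)^{\otimes a}$ fixed by the cyclic permutation of the factors. By (C), applied twice, $U$ is strongly rational. It has central charge $ac_V$, and its action on $M^{\otimes a}$ commutes with

$$
\Phi(m_1\otimes\cdots\otimes m_a)=\varphi m_a\otimes m_1\otimes\cdots\otimes m_{a-1}.
$$

Let $v^{(j)}$ be the tensor with $v$ in position $j$ and the vacuum in all other positions, and put $u=\frac1a\sum_jv^{(j)}$. The operator $L[0]$ is additive over tensor factors and kills the vacuum, so $u\in U_{[k]}$.

Choose a homogeneous basis $\{e_i\}$ of $M$. The operator $o(v^{(j)})$ is $o(v)$ acting on the $j$-th factor. In the tensor basis, $o(v^{(1)})\Phi$ can therefore have a nonzero diagonal entry only at a vector $e_i^{\otimes a}$, where the entry is $(o(v)\varphi)_{ii}$. This vector has weight $a\operatorname{wt}e_i$. The other operators $o(v^{(j)})\Phi$ are conjugate to $o(v^{(1)})\Phi$ by powers of $\Phi$. Hence

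$$
\operatorname{tr}_{M^{\otimes a}}o(u)\,\Phi\,q^{L(0)-ac_V/24}=Z_M(v,(g,h),a\tau). \tag{6}
$$

Since $U$ is regular and $M^{\otimes a}$ has finite-dimensional weight spaces, $M^{\otimes a}=\bigoplus_iB_i\otimes X_i$, where the $X_i$ are the irreducible $U$-modules and the $B_i$ are finite-dimensional. By Schur's lemma, $\Phi=\bigoplus_i\Phi_i\otimes1$. So the left side of (6) equals $\sum_i\operatorname{tr}(\Phi_i)Z_i(u,\tau)$, which lies in $F$. ∎

### Proof of the Theorem

Fix $k$. Let $E$ be the span of all series $Z(v,\cdot)$ with $Z\in\mathcal W(V^\sigma,G)$, $\sigma\in\operatorname{Aut}(\mathbb C)$ and $v\in V_{[k]}$.

By (A), $E$ consists of convergent series and is preserved by $\Gamma$. By (5), it is preserved by $\operatorname{Aut}(\mathbb C)$ and lies in $\mathbb C((q^{1/N}))$. Lemma 3, applied to each $V^\sigma$, gives hypothesis 2 of Proposition 1, and Lemma 2 gives hypothesis 3.

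Hence $\Gamma(N)$ fixes $Z(v,\cdot)$ for all $Z\in\mathcal W(V,G)$ and all $v\in V_{[k]}$. Since $k$ was arbitrary and $N$ does not depend on $k$, we conclude that $\Gamma(N)\subset\ker\rho$. ∎

## 5. Remarks

1. The level is exactly $N$, since $\Gamma(n)\subset\ker\rho$ forces $\rho(T)^n=1$. Every $\Gamma$-translate of a trace function is again a Laurent series in $q^{1/N}$. So for $v\in V_{[k]}$, each $Z_M(v,(g,h),\tau)$ is a weakly holomorphic modular form of weight $k$ on $\Gamma(N)$.

2. One may also keep the sectors $(g,h)$ formally distinct, with $\Gamma$ permuting them by $(g,h)\gamma=(g^ah^c,g^bh^d)$. The Theorem holds in that form too, because $g^N=1$ for all $g\in G$, so that $\Gamma(N)$ fixes every pair. To see this, take an irreducible $g$-twisted module $M$, which exists by [DLM2], and a homogeneous $v\neq0$ with $gv=e^{-2\pi i r}v$. Since $V$ is simple, some mode of $v$ is nonzero on $M$. This mode shifts weights by an element of $-r+\mathbb Z$, and so $Nr\in\mathbb Z$.
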